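\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Cocompact cubulation and virtually abelian cusps]{Cocompact cubulation of groups with virtually abelian cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be hyperbolic relative to virtually abelian subgroups, and suppose that a finite index subgroup of $G$ acts properly and cocompactly on a CAT(0) cube complex. We prove that $G$ itself has such an action if and only if each peripheral subgroup does. The same criterion holds when $G$ is residually finite and has a proper, possibly noncocompact, cubulation by relatively quasiconvex walls. Moreover, the directions in which the hyperplanes cross the cusps can be prescribed.

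As applications, we determine which nonuniform lattices of $\Hyp^3$ and which nonuniform arithmetic lattices of $\Hyp^n$ are cocompactly cubulated, and we show that every limit group is the fundamental group of a compact nonpositively curved cube complex.
\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}

A group is \emph{cocompactly cubulated} if it acts properly and cocompactly on a $\CAT(0)$ cube complex. Such actions are usually found by choosing a family of walls in the group and forming Sageev's dual cube complex \cite{Sag95}. In a word-hyperbolic group, finitely many orbits of quasiconvex walls always give a cocompact action \cite{Sag97}, so there is no harm in adding more walls. One consequence is that a hyperbolic group is cocompactly cubulated as soon as one of its finite index subgroups is.

Flats change this. Three families of parallel lines in the plane are dual to a cubulation of $\R^3$, on which $\Z^2$ does not act cocompactly. For the $(3,3,3)$ triangle group no better choice exists, although this group is virtually $\Z^2$. Hagen showed that a crystallographic group is cocompactly cubulated exactly when its point group is conjugate to a group of signed permutation matrices \cite{Hag14}.

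Both kinds of geometry occur in groups that are hyperbolic relative to virtually abelian subgroups. For these groups, Hruska--Wise proved that relatively quasiconvex walls give an action that is cocompact away from subcomplexes associated to the cusps \cite{HW14}. When the action is proper, they truncate the complex to obtain a cocompact $\CAT(0)$ space, but the cubical structure is lost. This leaves the question of whether other walls would give a cocompact cube complex. The peripheral subgroups provide an obstruction, and we show that it is the only one.

\subsection{The main results}

A \emph{wall system} is a finite union of orbits of walls with relatively quasiconvex stabilizers. It is \emph{proper} if the action on its dual cube complex is metrically proper. See Section~\ref{sub:walls} for the precise definitions.

\begin{thm}[Cocompact cubulation]\label{thm:intro}
Let $G$ be hyperbolic relative to finitely generated virtually abelian subgroups $P_1,\dots,P_r$. The following are equivalent:
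\begin{enumerate}
\item $G$ is cocompactly cubulated.
\item $G$ is virtually cocompactly cubulated, and each $P_i$ is cocompactly cubulated.
\item $G$ is residually finite and has a proper wall system, and each $P_i$ is cocompactly cubulated.
\end{enumerate}
\end{thm}

We call $G$ \emph{toral} if it is torsion-free and hyperbolic relative to abelian subgroups. In that case residual finiteness can be omitted from~(3), by Theorem~\ref{thm:toral}. We do not remove this hypothesis in general.

A cocompact cubulation of a virtually $\Z^n$ group $P$ singles out $n$ independent directions that are permuted by $P$. We call such a set of directions a \emph{frame}. Theorem~\ref{thm:intro} follows from the next result, which is stated precisely as Theorem~\ref{thm:main}.

\begin{thm}[Prescribed frames]\label{thm:introframes}
Let $G$ be hyperbolic relative to virtually abelian subgroups $P_1,\dots,P_r$, and suppose $G$ is residually finite and has a proper wall system. Choose any frame for each $P_i$. Then $G$ acts properly and cocompactly on a $\CAT(0)$ cube complex such that each hyperplane stabilizer meets each $P_i$ in a subgroup that is finite, has finite index, or spans a direction of the chosen frame.
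\end{thm}

The freedom to choose directions is what lets us pass from a finite index subgroup to $G$. The directions occurring in a given cubulation of the subgroup need not include any frame that is invariant under $P_i$, so new walls have to be made.

\subsection{Applications}

The following corollaries are proven in Section~\ref{sub:apps}.

\begin{cor}[Lattices]\label{cor:lattices}
Let $G$ be a nonuniform lattice in $\Isom(\Hyp^n)$ with $n\ge3$, and suppose that $G$ is arithmetic or that $n=3$. Then $G$ is cocompactly cubulated if and only if the point group of each cusp is conjugate to a group of signed permutation matrices. In particular:
\begin{enumerate}
\item A nonuniform lattice in $\Isom(\Hyp^3)$ is cocompactly cubulated if and only if no cusp subgroup has an element of order~$3$. Thus the Bianchi group $\PSL_2(\mathcal O_d)$ is cocompactly cubulated if and only if $d\ne3$.
\item A cusped arithmetic hyperbolic $4$--manifold is homotopy equivalent to a compact nonpositively curved cube complex if and only if no cusp cross-section has holonomy $\Z/6$.
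\end{enumerate}
\end{cor}

\begin{cor}[Toral groups and limit groups]\label{cor:limit}
Among toral groups, being cocompactly cubulated is invariant under commensurability and is inherited by finitely generated undistorted subgroups. Every limit group is the fundamental group of a compact nonpositively curved cube complex.
\end{cor}

\subsection{Survey of earlier work and plan of the proof}

The closest earlier results concern $3$--manifolds. Wise proved that fundamental groups of cusped hyperbolic $3$--manifolds are virtually compact special \cite{Wis21}, and Tidmore extended this to chargeless mixed manifolds \cite{Tid18}. Cooper--Futer removed the passage to a finite cover for cusped hyperbolic $3$--manifolds, using closed quasi-Fuchsian surfaces together with cusped ones having two slopes at each cusp \cite{CF19}. Our walls come in two analogous kinds.

In higher dimensions, Bergeron--Haglund--Wise cubulated arithmetic lattices using totally geodesic hypersurfaces \cite{BHW11}. Limit groups are $\CAT(0)$ by Alibegovi\'c--Bestvina \cite{AB06} and virtually special by Wise \cite{Wis21}. Wise's book also develops the theory of the ``sparse'' complexes that arise when there are too many directions at a cusp, and our treatment of toral groups is close to it in spirit.

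In Section~\ref{sec:cocompact} we show that walls that respect the frames give a cocompact action. This uses the packing theorem of Hruska--Wise \cite{HW09} in the same way as their proof of relative cocompactness.

In Section~\ref{sec:proper} we remove unwanted directions from a wall by joining it to distant parallel copies of itself, and we show that properness survives. This is a version of Freedman--Freedman tubing \cite{FF98}, and the stabilizer of the new wall is an amalgam of the kind studied by Mart\'inez-Pedroza \cite{MP09}.

In Section~\ref{sec:directions} we produce a wall in any given direction by lifting a hyperplane from a Dehn filling. Przytycki--Wise used fillings in this way to find surfaces with prescribed slopes in hyperbolic $3$--manifolds \cite{PW18}. Outside of that setting one needs a different reason for the lift to be relatively quasiconvex, and we give a local-to-global argument in the cusped space. The fillings are cubulated by theorems of Reyes \cite{Rey23} and Wise \cite{Wis21}.

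\section{Walls in relatively hyperbolic groups}

\subsection{Review of relative hyperbolicity}\label{sub:review}

Throughout the paper, $G$ is hyperbolic relative to a finite collection $\PP$ of finitely generated virtually abelian subgroups. Virtually cyclic members of $\PP$ are cocompactly cubulated and can be discarded, so we assume that each $P\in\PP$ has rank at least two.

Fix a finite generating set $S$ of $G$ such that $S\cap P$ generates $P$ for each $P\in\PP$. Let $\Gamma$ be the Cayley graph, let $d$ be its metric, and let $\N_r(A)$ be the set of elements of $G$ at distance at most $r$ from $A$. A \emph{peripheral coset} is a coset $C=gP$ with $P\in\PP$, and its stabilizer is $P_C=gPg^{-1}$. A \emph{relative geodesic} is a geodesic in the Cayley graph for the generating set $S\sqcup\bigsqcup_{P\in\PP}(P-\{1\})$. Its edges that are not labeled by $S$ are \emph{peripheral edges}.

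A set is \emph{$H$--finite} if it is a finite union of $H$--orbits. A neighborhood of an $H$--finite subset of $G$ is $H$--finite. The intersection of an $H$--finite subset with a $K$--finite subset is $(H\cap K)$--finite, because $Ha\cap Kb$ is empty or is a single orbit of $H\cap K$.

A subset $A\subseteq G$ is \emph{$\kappa$--relatively quasiconvex} if every vertex of every relative geodesic with endpoints in $A$ lies in $\N_\kappa(A)$. The existence of such a $\kappa$ is unaffected by changing $A$ within finite Hausdorff distance. We use the following facts from \cite{Hru10}. Since the peripheral subgroups are virtually abelian, a subgroup is relatively quasiconvex if and only if it is finitely generated and undistorted. Such subgroups are closed under finite intersections. If $H$ is relatively quasiconvex, then there are finitely many $H$--orbits of peripheral cosets $C$ with $H\cap P_C$ infinite, and $H$ is hyperbolic relative to the corresponding subgroups $H\cap P_C$.

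For each peripheral coset $C$, choose a nearest point projection $\pi_C\colon G\to C$.

\begin{lem}[Projections]\label{lem:proj}
There is $c\ge1$ such that the following hold for all $x,y\in G$ and all peripheral cosets $C\ne C'$:
\begin{enumerate}
\item $d(\pi_Cx,\pi_Cy)\le c\,d(x,y)+c$ and $\diam\pi_C(C')\le c$.
\item If $d(\pi_Cx,\pi_Cy)>c$, then each relative geodesic from $x$ to $y$ has an edge in $C$ that starts within $c$ of $\pi_Cx$ and ends within $c$ of $\pi_Cy$.
\item If $d\bigl(\pi_Cx,\pi_C(C')\bigr)>c$, then $d\bigl(\pi_{C'}x,\pi_{C'}(C)\bigr)\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) see \cite{Sis13}. If (3) fails, take a shortest relative geodesic from $x$ to $C\cup C'$. It ends in one of these cosets, and by (2) it has an edge in the other. This contradicts its minimality.
\end{proof}

\subsection{Wall systems}\label{sub:walls}

Let $W$ be a partition of $G$ into two nonempty \emph{sides}. Its \emph{boundary} $\partial W$ is the set of edges of $\Gamma$ joining the two sides, and $A_W$ denotes the set of endpoints of these edges. A nonempty set of edges is the boundary of a partition exactly when every closed path traverses it an even number of times.

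\begin{defn}
The partition $W$ is a \emph{wall} if $\partial W$ is $H$--finite for some relatively quasiconvex subgroup $H$. In this case $H$ has finite index in $\Stab(W)$. We say $W$ is \emph{$\kappa$--quasiconvex} if $A_W$ is $\kappa$--relatively quasiconvex. Every wall is $\kappa$--quasiconvex for some $\kappa$.

A \emph{wall system} $\W$ is a finite union of $G$--orbits of walls. A ball of given radius meets $A_W$ for a bounded number of $W\in\W$. In particular the number $\#(x,y)$ of walls separating $x$ from $y$ is finite. We say $\W$ is \emph{proper} if $\#(1,g)\to\infty$ as $g\to\infty$.
\end{defn}

Two walls are \emph{transverse} if each side of one meets each side of the other. We need only the following properties of Sageev's construction; see \cite[Thm~5.2 and Lem~7.2]{HW14}.

\begin{thm}\label{thm:dual}
Given a wall system $\W$, the group $G$ acts on a $\CAT(0)$ cube complex whose hyperplanes correspond equivariantly to the walls of $\W$. The action is metrically proper if $\W$ is proper. It is cocompact if there are finitely many $G$--orbits of collections of pairwise transverse walls.
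\end{thm}

\begin{lem}[Sources of wall systems]\label{lem:sources}
\leavevmode
\begin{enumerate}
\item If $G$ is cocompactly cubulated, then $G$ has a proper wall system.
\item If $G$ has a proper wall system, then so does each relatively quasiconvex subgroup $J$.
\item If a finite index subgroup $G_0$ has a proper wall system $\W_0$, then $G$ has a proper wall system in which each wall stabilizer is commensurable with a $G$--conjugate of the stabilizer of a wall of $\W_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a $0$--cube $o$. Each hyperplane that separates the orbit $Go$ gives a partition of $G$. The stabilizer $H$ of the hyperplane acts cocompactly on it, so $H$ is undistorted and the boundary of the partition is $H$--finite. A bounded number of hyperplanes give the same partition, so the resulting system is proper.

(2) Restrict to $J$ the walls $W$ that separate two points of $J$. For such a wall, $A_W$ comes uniformly close to $J$, so there are finitely many $J$--orbits of them. The boundary of the restriction lies in a neighborhood of $A_W$. It is therefore finite modulo $J\cap\Stab(W)$, which is undistorted. Again a bounded number of walls have the same restriction.

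(3) Choose a $G_0$--equivariant retraction $G\to G_0$. It moves points a bounded distance, so it pulls back the walls of $\W_0$ to distinct walls of $G$. Take all $G$--translates of these. Then $\#(1,g)\to\infty$ for $g\in G_0$, and hence for $g\in G$ by the triangle inequality.
\end{proof}

\subsection{Frames}

Let $P$ be virtually $\Z^n$, and let $T\cong\Z^n$ be a normal subgroup of finite index. The vector space $V_P=T\otimes\Q$ does not depend on $T$, and $P$ acts on it by conjugation. The subspace \emph{spanned} by a subgroup $Q\le P$ is the span of $Q\cap T$.

\begin{defn}[Frames and aligned walls]
A \emph{direction} of $P$ is a codimension one subspace of $V_P$. A \emph{frame} of $P$ is a $P$--invariant set of $n$ directions with trivial intersection.

Suppose a frame has been chosen for each $P\in\PP$. By conjugation we obtain a well-defined frame for each $P_C$. A subgroup $H\le G$ is \emph{aligned} if each $H\cap P_C$ is finite, has finite index in $P_C$, or spans a direction in the frame of $P_C$. A wall is \emph{aligned} if its stabilizer is, and a wall system is \emph{aligned} if all of its walls are.
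\end{defn}

Being aligned is invariant under conjugation and under commensurability.

\section{Cocompactness}\label{sec:cocompact}

In this section we show that pairwise transverse aligned walls all pass near a single point. The following result of Hruska--Wise \cite[Thm~8.9]{HW09} reduces the question to one flat. It is stated there for left cosets of finitely many relatively quasiconvex subgroups, and the sets $A_W$ are uniformly Hausdorff close to such cosets.

\begin{thm}\label{thm:packing}
Let $\W$ be a wall system. For each $D$ there is $R$ with the following property. Let $\mathcal A\subseteq\W$, and suppose that $d(A_W,A_{W'})\le D$ for all $W,W'\in\mathcal A$. Then one of the following holds:
\begin{enumerate}
\item Some point of $G$ lies within $R$ of $A_W$ for all $W\in\mathcal A$.
\item There is a peripheral coset $C$ such that the sets $\N_R(C)\cap\N_R(A_W)$ with $W\in\mathcal A$ are unbounded and pairwise intersect.
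\end{enumerate}
\end{thm}

\begin{prop}[Aligned $\Longrightarrow$ Cocompact]\label{prop:cocompact}
Choose a frame for each $P\in\PP$, and let $\W$ be an aligned wall system. Then $G$ acts cocompactly on the dual cube complex.
\end{prop}

\begin{proof}
We first recall why transverse walls are uniformly close. Wall stabilizers are finitely generated, so we can equivariantly choose connected $\Stab(W)$--cocompact subgraphs $Z_W\subseteq\Gamma$ containing $\partial W$. Let $W=\{U,V\}$ and $W'=\{U',V'\}$, and suppose $Z_W$ and $Z_{W'}$ are disjoint. Then each lies on one side of the other wall, say $Z_W$ on the side $V'$ and $Z_{W'}$ on the side $V$. No edge has exactly one endpoint in $U\cap U'$. Hence $U\cap U'$ is empty, and the walls are not transverse.

Theorem~\ref{thm:packing} thus applies, with a fixed $R$, to every collection $\mathcal A$ of pairwise transverse walls. It suffices to find a point uniformly close to all $A_W$ with $W\in\mathcal A$, since a translate of $\mathcal A$ then lies in a fixed finite set of walls. So we may assume that we are in case~(2) and, after translating, that $C=P\in\PP$.

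Let $T\cong\Z^n$ be normal of finite index in $P$. Let $\phi_1,\dots,\phi_n\colon T\to\Z$ be epimorphisms whose kernels span the directions of the frame. Put $\Sigma_W=\N_R(P)\cap\N_R(A_W)$. This set is finite modulo $T\cap\Stab(W)$. If it is unbounded then, as $W$ is aligned, it is at finite Hausdorff distance from $T$ or from some $\ker\phi_j$. There are finitely many $T$--orbits of walls with $\Sigma_W$ nonempty. Hence there is $R'$, independent of $\mathcal A$, such that each $\Sigma_W$ with $W\in\mathcal A$ is within Hausdorff distance $R'$ of $T$ or of a level set $\phi_j^{-1}(s)$.

The sets $\Sigma_W$ pairwise intersect, so for each $j$ the values $s$ that occur lie in an interval of uniformly bounded length. The map $(\phi_1,\dots,\phi_n)\colon T\to\Z^n$ has finite index image. We can therefore choose $t\in T$ such that, for every $j$, the number $\phi_j(t)$ is uniformly close to all of these values. Then $t$ is uniformly close to each of the level sets, and hence to each $A_W$.
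\end{proof}

\section{Properness}\label{sec:proper}

In this section $G$ is toral. Our aim is Proposition~\ref{prop:proper}, which replaces a proper wall system by one that is both proper and aligned.

\subsection{Shadows of relative geodesics}

Let $\gamma$ be a relative geodesic. A \emph{shadow} of $\gamma$ is a path in $\Gamma$ obtained by replacing each peripheral edge by a path with the same endpoints inside the same peripheral coset.

\begin{lem}\label{lem:shadow}
There is $\epsilon$ with the following property. Let $W$ be a $\kappa$--quasiconvex wall, and let $b$ be a vertex of a relative geodesic $\gamma$. If a shadow of $\gamma$ traverses $\partial W$ both before and after $b$, then $d(b,A_W)\le\kappa+\epsilon$.
\end{lem}

\begin{proof}
There are edges $e_1$ and $e_2$ of $\gamma$, before and after $b$, whose shadows contain points $w_1,w_2\in A_W$. If $e_i$ is not peripheral, take $w_i$ to be its endpoint nearer to $b$. Form a path from $w_1$ to $w_2$ by adding at most one peripheral edge, in the coset of $e_i$, at each end of the part of $\gamma$ between $e_1$ and $e_2$. This path contains $b$ and is a relative $(1,4)$--quasigeodesic. No two of its peripheral edges lie in the same coset. By \cite[Prop~3.15]{Osi06}, each vertex of such a path is within a uniform $d$--distance $\epsilon$ of a vertex of a relative geodesic with the same endpoints.
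\end{proof}

We say $W$ \emph{cleanly separates} $a$ and $b$ if it separates them and, for some $\kappa$, the wall $W$ is $\kappa$--quasiconvex and $a,b\notin\N_{\kappa+\epsilon}(A_W)$. Applying Lemma~\ref{lem:shadow} at $a$ and at $b$ gives the following.

\begin{cor}\label{cor:clean}
Suppose $W$ cleanly separates two vertices $a,b$ of a relative geodesic $\gamma$. Then a shadow of $\gamma$ traverses $\partial W$ between $a$ and $b$, and nowhere else. In particular, $W$ separates the endpoints of $\gamma$.
\end{cor}

\subsection{Tubing a wall}

In the next statement it is important that $\kappa$ does not depend on $r$.

\begin{prop}[Tubing]\label{prop:tubing}
Let $W$ be a wall with stabilizer $H$. Let $\C$ be an $H$--invariant set of peripheral cosets $C$, each having $H\cap P_C$ infinite. There is $\kappa$ such that for each $r>0$ there is a wall $W'$ with the following properties:
\begin{enumerate}
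\item $W'$ is $\kappa$--quasiconvex.
\item $\partial W\subseteq\partial W'$, and the edges of $\partial W'-\partial W$ are at distance more than $r$ from $A_W$.
\item If a peripheral coset $C\notin\C$ meets $A_W$, then it contains no edge of $\partial W'-\partial W$.
\item $\Stab(W')$ has a finite index subgroup $H'$ such that each infinite intersection $H'\cap P_C$ either has finite index in $P_C$ or is conjugate to $H\cap P_{C'}$ for some $C'\notin\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=A_W$, and let $c$ be the constant of Lemma~\ref{lem:proj}.

\emph{Footprints.} The set $\C$ is $H$--finite, so each $C\in\C$ contains a point $z$ uniformly close to $A$. Let $x\in A$. By Lemma~\ref{lem:proj}(2), the point $\pi_Cx$ is within $c$ of a vertex of a relative geodesic from $x$ to $z$. Hence $\pi_Cx$ is uniformly close to $A$. By Lemma~\ref{lem:proj}(1), the same holds for $\pi_C(C')$ when $C'\in\C-\{C\}$. We can thus fix $t$ so that the \emph{footprint}
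\[
   F(A,C)=C\cap\N_t(A)
\]
contains $\pi_C(A)$ and $\pi_C(C')$ for all distinct $C,C'\in\C$. We use the same notation for translates of the pair $(A,C)$. Choose $\kappa$ so that relative geodesics with endpoints in $\N_{t+2c}(A)$ have their vertices in $\N_\kappa(A)$. Given $r$, let $\rho=cr+2c\kappa+5c$.

\emph{The amalgam.} Let $C_1,\dots,C_s$ represent the $H$--orbits in $\C$, and let $Q_j=H\cap P_{C_j}$. The footprint $F_j=F(A,C_j)$ is $Q_j$--finite. So the elements $p\in P_{C_j}$ with $d(F_j,pF_j)\le\rho$ lie in finitely many cosets of $Q_j$. As $P_{C_j}/Q_j$ is a finitely generated abelian group, there is a finite index subgroup $Q_j'\le P_{C_j}$ containing $Q_j$ such that
\begin{equation}\label{eq:far}
   d(F_j,pF_j)>\rho\qquad\text{for all }p\in Q_j'-Q_j.
\end{equation}
Let $H'$ be the abstract group obtained by amalgamating $H$ with each $Q_j'$ along $Q_j$. It acts on $G$ through the natural homomorphism $H'\to G$. In its Bass--Serre tree, label the vertex $hH$ by the set $hA$ and the vertex $hQ_j'$ by the coset $hC_j$. Distinct neighbors of a vertex $hH$ are labeled by distinct cosets.

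Consider an embedded path in the tree with labels
\[
   A_0,\ D_1,\ A_1,\ \dots,\ D_k,\ A_k\qquad(k\ge1),
\]
where the $A_i$ are translates of $A$. Put $F_i^-=F(A_{i-1},D_i)$ and $F_i^+=F(A_i,D_i)$. By \eqref{eq:far} we have $d(F_i^-,F_i^+)>\rho$. Let $x\in A_0$ and $y\in A_k$. We claim that
\begin{equation}\label{eq:proj}
   d(\pi_{D_i}x,F_i^-)\le c\quad\text{and}\quad d(\pi_{D_i}y,F_i^+)\le c\qquad\text{for all }i.
\end{equation}
Indeed $\pi_{D_1}x\in F_1^-$. If the first inequality holds for some $i<k$, then $\pi_{D_i}x$ is at distance more than $c$ from $\pi_{D_i}(D_{i+1})\subseteq F_i^+$. By Lemma~\ref{lem:proj}(3), the point $\pi_{D_{i+1}}x$ is within $c$ of $\pi_{D_{i+1}}(D_i)\subseteq F_{i+1}^-$. This proves the first inequality by induction, and the second is symmetric. Consequently
\begin{equation}\label{eq:big}
   d(\pi_{D_i}x,\pi_{D_i}y)>\rho-2c=cr+2c\kappa+3c .
\end{equation}

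\emph{The new wall.} By \eqref{eq:big} and Lemma~\ref{lem:proj}(1) we have $d(x,y)>r$. So the sets $hA$ with $h\in H'/H$ are pairwise more than $r$ apart. In particular $H'\to G$ is injective, and we regard $H'$ as a subgroup of $G$. A closed path traverses each of the disjoint sets $h\,\partial W$ an even number of times. Their union is therefore the boundary of a partition $W'$. This boundary is $H'$--finite and satisfies~(2).

Let $\gamma$ be a relative geodesic from $x$ to $y$. By \eqref{eq:proj}, \eqref{eq:big}, and Lemma~\ref{lem:proj}(2), it has an edge from a vertex $u_i\in\N_{t+2c}(A_{i-1})$ to a vertex $v_i\in\N_{t+2c}(A_i)$ for each $i$. Put $v_0=x$ and $u_{k+1}=y$. Every vertex of $\gamma$ lies between $v_i$ and $u_{i+1}$ for some $i$, and so lies in $\N_\kappa(A_i)$. Geodesics joining two points of a single translate of $A$ are covered by the choice of $\kappa$. Thus $H'A$ is $\kappa$--relatively quasiconvex. It follows that $H'$ is relatively quasiconvex, that $W'$ is a wall, and that (1) holds.

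\emph{Parabolic subgroups.} We make the following observation:
\begin{itemize}
\item[$(*)$] If a peripheral coset $C$ comes within $\kappa$ of both $A$ and $hA$ for some $h\in H'-H$, then $C\in\C$.
\end{itemize}
To see this, choose $x\in A$ and $y\in hA$ within $\kappa$ of $C$, and consider the path in the tree from $H$ to $hH$. If $C\ne D_1$, then Lemma~\ref{lem:proj}(1) gives $d(\pi_{D_1}x,\pi_{D_1}y)\le2c\kappa+3c$, contrary to \eqref{eq:big}. So $C=D_1\in\C$.

Property (3) follows from $(*)$. For (4), suppose $H'\cap P_C$ is infinite, and let $x\in A$. For a sufficiently long $g\in H'\cap P_C$, the projections of $x$ and $gx$ to $C$ are more than $c$ apart, so a relative geodesic between these points meets $C$. By (1), after translating $C$ by an element of $H'$ we have $d(C,A)\le\kappa$. If $C\in\C$, then $H'$ contains a finite index subgroup of $P_C$ by construction. Otherwise, since $d(C,gA)\le\kappa$ for all $g\in H'\cap P_C$, it follows from $(*)$ that $H'\cap P_C=H\cap P_C$.
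\end{proof}

\subsection{A proper aligned wall system}

\begin{defn}
Let $P\in\PP$ and let $\phi\colon P\to\Z$ be an epimorphism. A wall $W$ \emph{cuts $P$ along $\ker\phi$} if, for some $m$, the subsets $\{\phi\ge m\}$ and $\{\phi\le-m\}$ of $P$ lie on opposite sides of $W$. We identify $\ker\phi$ with the direction that it spans.
\end{defn}

\begin{lem}\label{lem:cut}
If $W$ cuts $P$ along $\ker\phi$, then $\Stab(W)\cap P$ is a finite index subgroup of $\ker\phi$, and $\phi$ is bounded on $P\cap\N_r(A_W)$ for each $r$.
\end{lem}

\begin{proof}
Let $Q=\Stab(W)\cap P$. The edges of $\partial W$ that lie in $P$ form a nonempty $Q$--invariant set on which $\phi$ is bounded, so $Q\le\ker\phi$. The set $P\cap\N_r(A_W)$ is $Q$--finite. For large $r$ it contains $\ker\phi$, since each point of $\ker\phi$ is uniformly close to both sides of $W$. Both claims follow.
\end{proof}

\begin{prop}[Aligning a wall system]\label{prop:proper}
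Let $G$ be a toral group with a proper wall system $\W$, and choose a frame for each $P\in\PP$. Suppose that each $P$ is cut along each direction of its frame by some wall, not necessarily in $\W$. Then $G$ has a proper aligned wall system.
\end{prop}

\begin{proof}
\emph{Walls for long peripheral edges.} For each $P\in\PP$ and each direction $\ker\phi$ of its frame, take a wall $W$ that cuts $P$ along $\ker\phi$, and let $H=\Stab(W)$. Apply Proposition~\ref{prop:tubing}, where $\C$ consists of all cosets $C$ with $H\cap P_C$ infinite, except for those in the $H$--orbit of $P$. The resulting wall $W_\phi$ still cuts $P$ along $\ker\phi$ by~(3). It is aligned by (4) and Lemma~\ref{lem:cut}. Let $\W_1$ consist of the translates of these finitely many walls.

We claim that for each $k$ there is $L_k\ge1$ such that any two points $a,b$ in a peripheral coset with $d(a,b)>L_k$ are cleanly separated by at least $k$ walls of $\W_1$. We may assume that $a,b\in P$. The directions of the frame have trivial intersection, so if $d(a,b)$ is large then $|\phi(a)-\phi(b)|$ is large for one of the chosen $\phi$. Say $\phi(a)<\phi(b)$, and choose $z\in P$ with $\phi(z)=1$. By Lemma~\ref{lem:cut} there is $m$, independent of $a$ and $b$, such that $z^jW_\phi$ cleanly separates $a$ and $b$ whenever $\phi(a)+m\le j\le\phi(b)-m$. These walls are distinct, and the claim follows. Let $L=L_1$.

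\emph{Walls for the remaining segments.} For each $W$ in a set of orbit representatives of $\W$, consider Proposition~\ref{prop:tubing} with $\C$ the set of all cosets $C$ having $\Stab(W)\cap P_C$ infinite. Let $\kappa$ be the largest of the resulting constants. A bounded number of the sets $A_W$ with $W\in\W$ come within $\kappa+\epsilon$ of a given point. Since $\W$ is proper, there is an integer $\ell\ge1$ such that any $a,b$ with $d(a,b)\ge\ell$ are separated by some $W\in\W$ with $a,b\notin\N_{\kappa+\epsilon}(A_W)$.

Now apply the proposition with $r=L\ell+\kappa+\epsilon$, and let $\W_2$ consist of the translates of the resulting walls. This system is aligned by~(4). Suppose that $\ell\le d(a,b)\le L\ell$. Choose $W$ as above, and let $W'\in\W_2$ be a corresponding tubed wall. A geodesic of $\Gamma$ from $a$ to $b$ lies within $L\ell$ of $A_W$. By (2), the edges of $\partial W'-\partial W$ are more than $\kappa+\epsilon$ away from this geodesic. Together with (1), this shows that $W'$ cleanly separates $a$ and $b$.

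\emph{The system $\W_1\cup\W_2$ is proper.} Let $\gamma$ be a relative geodesic from $1$ to $g$, and consider a subsegment with $\ell$ edges. Either it has a peripheral edge whose endpoints are more than $L$ apart, or its endpoints $a,b$ satisfy $\ell\le d(a,b)\le L\ell$. In both cases two of its vertices are cleanly separated by a wall of $\W_1\cup\W_2$. By Corollary~\ref{cor:clean} this wall separates $1$ from $g$, and nonoverlapping subsegments give different walls.

Suppose now that $\#(1,g)<k$. Then $\gamma$ has fewer than $k\ell$ edges. By the claim above and Corollary~\ref{cor:clean}, the endpoints of each edge are at most $L_k$ apart. Hence $d(1,g)\le k\ell L_k$.
\end{proof}

\subsection{Cocompact cubulation of toral groups}

An abelian group acts trivially on its set of directions, so any $n$ independent directions form a frame. We can find such directions among those of the given walls.

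\begin{lem}\label{lem:span}
Let $\W$ be a proper wall system, and let $P\in\PP$. The directions along which $P$ is cut by walls of $\W$ have trivial intersection.
\end{lem}

\begin{proof}
A wall that separates two points of $P$ has a boundary edge in $P$, so there are finitely many $P$--orbits of such walls. Let $W$ be one of them, and let $Q$ be the subgroup of $P$ that preserves each side of $W$. Then $W$ induces a partition of $P/Q$ with finitely many boundary edges. A finitely generated abelian group has at most two ends. So either $W$ cuts $P$ along the direction spanned by $Q$, or one side of $W$ meets $P$ in a $Q$--finite set. In the second case choose such a side, $P$--equivariantly, and call it \emph{small}. A point of $P$ lies on the small side of a bounded number of walls.

If the lemma fails, then some nontrivial $z\in P$ lies in $Q$ for every wall of the first kind. These walls do not separate $1$ from $z^k$. A wall of the second kind that separates $1$ from $z^k$ has one of these two points on its small side. So $\#(1,z^k)$ is bounded, which contradicts properness.
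\end{proof}

\begin{thm}\label{thm:toral}
A toral group with a proper wall system is cocompactly cubulated.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:span}, each $P\in\PP$ has a frame consisting of directions along which it is cut. Apply Propositions \ref{prop:proper} and~\ref{prop:cocompact} and Theorem~\ref{thm:dual}.
\end{proof}

\section{Walls in a prescribed direction}\label{sec:directions}

This section is devoted to the following result.

\begin{thm}[Every direction is cut]\label{thm:direction}
Let $G$ be toral and cocompactly cubulated. For each $P\in\PP$ and each epimorphism $\phi\colon P\to\Z$, there is a wall of $G$ that cuts $P$ along $\ker\phi$.
\end{thm}

\subsection{Background on Dehn filling}

Let $G$ be toral. The \emph{cusped space} $X$ of Groves--Manning \cite{GM08} is obtained from $\Gamma$ by attaching a combinatorial horoball along each peripheral coset $C$. This horoball has vertex set $C\times\{0,1,2,\dots\}$, and $C\times\{0\}$ is identified with $C$. The second coordinate is the \emph{depth}. There are \emph{vertical} edges from $(g,k)$ to $(g,k+1)$, and two vertices of depth $k\ge1$ are adjacent when their distance in the Cayley graph of $C$ is at most $2^k$. The vertices of depth at least $D$ in one horoball form a \emph{$D$--horoball}.

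The graph $X$ is locally finite and $\delta$--hyperbolic for some $\delta$, and its $D$--horoballs are convex when $D>\delta$ \cite[Lem~3.26]{GM08}. Let $H\le G$, let $B$ be a nonempty $H$--finite set of vertices of $X$, and let $D\ge1$. By \cite{Hru10}, the subgroup $H$ is relatively quasiconvex if and only if
\begin{itemize}
\item[$(\dagger)$] the vertices of depth less than $D$ that lie on geodesics joining points of $B$ form an $H$--finite set.
\end{itemize}
These facts hold for every finitely generated relatively hyperbolic group with infinite peripheral subgroups.

Given subgroups $N_P\le P$ for $P\in\PP$, let $K$ be the normal closure of their union. The quotient $\bar G=G/K$ is a \emph{filling} of $G$. A statement holds for \emph{sufficiently long} fillings if it holds whenever the $N_P$ avoid a certain finite subset of $G-\{1\}$. The next theorem is due to Groves--Manning and Osin \cite{GM08,Osi07}. For the uniformity of $\delta$ see \cite[Thm~2.1 and Prop~2.3]{AGM09}.

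\begin{thm}\label{thm:filling}
There is $\delta$ such that the following holds for each finite set $F\subset G$ and all sufficiently long fillings. The set $F$ and the groups $\bar P=P/N_P$ inject into $\bar G$. The group $\bar G$ is hyperbolic relative to the subgroups $\bar P$. Its cusped space $\bar X$, with respect to the image of $S$, is $\delta$--hyperbolic.
\end{thm}

Up to loops and multiple edges, $\bar X$ is the quotient $K\backslash X$. We write $q$ for both of the maps $G\to\bar G$ and $X\to\bar X$. The latter preserves depth, and paths can be lifted through it.

The first assertion below is due to Reyes \cite[Cor~1.3]{Rey23}; see also Groves--Manning \cite{GM22}. The second is due to Wise \cite[Thm~15.6]{Wis21}.

\begin{thm}\label{thm:special}
Let $G$ be cocompactly cubulated and hyperbolic relative to a collection $\PP$ of virtually abelian subgroups.
\begin{enumerate}
\item $G$ is virtually compact special. In particular, it is residually finite.
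\item There are finite index subgroups $P^\circ\le P$ for $P\in\PP$ with the following property. If each $N_P\le P^\circ$ is normal in $P$ with $P/N_P$ virtually cyclic, then the filling $\bar G$ is hyperbolic and virtually compact special.
\end{enumerate}
\end{thm}

\subsection{Locally quasiconvex sets}

\begin{lem}[Local $\Longrightarrow$ Global]\label{lem:local}
For all $\delta$ and $\sigma$ there are $R_0$ and $\tau$ with the following property. Let $Z$ be a set of vertices in a $\delta$--hyperbolic graph, and let $R\ge R_0$. Suppose that each geodesic of length at most $R$ with endpoints in $Z$ lies within $\sigma$ of $Z$. Let $Z^*$ be the graph with vertex set $Z$ in which points at distance at most $2\sigma+1$ are adjacent. Then the components of $Z^*$ are $\tau$--quasiconvex, and they are pairwise more than $R$ apart.
\end{lem}

\begin{proof}
Suppose two points of $Z$ are at distance $m\le R$. Replacing each vertex of a geodesic between them by a nearest point of $Z$ gives a path of length at most $m$ in $Z^*$. This proves the last assertion. It also shows that, on a geodesic $z_0,z_1,\dots$ of $Z^*$, the distance between $z_i$ and $z_j$ in the ambient graph lies between $|i-j|$ and $(2\sigma+1)|i-j|$ whenever $(2\sigma+1)|i-j|\le R_0$. For large $R_0$, such a local quasigeodesic is a uniform quasigeodesic \cite[Ch.~3]{CDP90}. Stability of quasigeodesics now provides~$\tau$.
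\end{proof}

\subsection{Lifting a hyperplane}

We have no control over the cubulation of $\bar G$, and a hyperplane may be very thick compared with the length of the filling. The argument below works because the hull of any subset of $\bar X$ is quasiconvex with a constant that depends only on $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:direction}]
\emph{Choosing the filling.} Let $\delta$ be an integer as in Theorem~\ref{thm:filling}, large enough that $X$ is also $\delta$--hyperbolic. Let $\sigma=4\delta+1$, and let $R_0$ and $\tau$ be given by Lemma~\ref{lem:local}. The group $G$ is finitely presented. Choose $R\ge R_0$ larger than the lengths of the relators in a finite presentation on $S$, and choose an integer $D>\max\{\tau,\delta\}$.

For each $P'\in\PP$ choose an epimorphism $\phi_{P'}\colon P'\to\Z$, with $\phi_P=\phi$. Let $N_{P'}$ consist of the $m$--th powers of elements of $\ker\phi_{P'}$. Each $P'/N_{P'}$ is infinite and virtually cyclic. We take $m$ large and divisible enough that Theorem~\ref{thm:special}(2) applies, and that Theorem~\ref{thm:filling} applies with $F$ the set of $g\in G$ satisfying $d_X(1,g)\le4(D+2R)$. Since $K$ is normal, its nontrivial elements move every point of $G$ by more than $4(D+2R)$ in $X$. Hence $q$ preserves distances on each ball of radius $D+2R$ centered at a point of $G$.

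\emph{A wall in the quotient.} A finite index subgroup $\bar G_0\le\bar G$ acts properly and cocompactly on a $\CAT(0)$ cube complex. Choose a $\bar G_0$--equivariant quasi-isometry from $\bar G$ to the $0$--skeleton. The homomorphism $\phi$ descends to $\bar P$, where it has finite kernel. Choose $z\in\bar P\cap\bar G_0$ with $\phi(z)>0$, and choose a hyperplane that has points of an axis of $z$ strictly on both of its sides. The distance to this hyperplane is convex along the axis, so it tends to infinity at both ends.

Pulling back the halfspaces gives a partition $\bar W$ of $\bar G$. The elements of $\bar P$ on which $\phi$ is large and positive lie on one side, and those on which it is large and negative lie on the other. The boundary $\partial\bar W$ is $\bar H$--finite, where $\bar H\le\bar G_0$ is the stabilizer of the hyperplane. The subgroup $\bar H$ is undistorted, and hence is relatively quasiconvex in $\bar G$ \cite[Thm~1.5]{Hru10}.

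\emph{Its hull.} Let $\bar B$ be the set of vertices of depth at most $D$ on the vertical rays of $\bar X$ that start at endpoints of edges of $\partial\bar W$. Let $\bar J$ be the set of vertices on geodesics joining points of $\bar B$. Let $\bar Z$ be the union of $\bar J$ with all $D$--horoballs that meet $\bar J$. Since quadrilaterals are $2\delta$--thin and $D$--horoballs are convex, $\bar Z$ is $\sigma$--quasiconvex. The set $\bar B$ is $\bar H$--finite, so by $(\dagger)$ the part of $\bar Z$ of depth less than $D$ is $\bar H$--finite.

\emph{Lifting the hull.} Let $Z=q^{-1}(\bar Z)$. We verify the hypothesis of Lemma~\ref{lem:local}. Let $\gamma$ be a geodesic of length at most $R$ with endpoints in $Z$. If one endpoint has depth at least $D+R$, then $\gamma$ lies in the $D$--horoball of that endpoint, and this horoball is contained in $Z$. Otherwise $\gamma$ lies in a ball of radius $D+2R$ centered in $G$. Then $q(\gamma)$ is a geodesic with endpoints in $\bar Z$, so it lies within $\sigma$ of $\bar Z$. By lifting paths we see that $\gamma$ lies within $\sigma$ of $Z$.

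Some edge of $\partial\bar W$ lies in $\bar P$, so the $D$--horoball attached to $P$ is contained in $Z$. Let $Y$ be the vertex set of the component of $Z^*$ containing this horoball. By Lemma~\ref{lem:local}, the set $Y$ is $\tau$--quasiconvex and is more than $R$ away from $Z-Y$.

\emph{The lifted wall.} Every edge of $q^{-1}(\partial\bar W)$ has its endpoints in $Z$. Let $E$ be the set of those with endpoints in $Y$. If an edge of $q^{-1}(\partial\bar W)$ lies in $P$, then a vertical segment in $Z$ joins it to the $D$--horoball of $P$, so it belongs to $E$. In particular $E$ is nonempty.

Consider a closed path in $\Gamma$ that is labeled by a relator and traverses $E$. It does not meet $Z-Y$. So it traverses $E$ exactly as often as its image traverses $\partial\bar W$, which is an even number of times. It follows that every closed path traverses $E$ an even number of times. Thus $E=\partial W$ for a partition $W$ of $G$. The partitions $W$ and $q^{-1}(\bar W)$ have the same boundary edges in the connected graph spanned by $P$, so they agree on $P$.

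It remains to show that $W$ is a wall. Let $H$ be the stabilizer of $Y$ in $q^{-1}(\bar H)$. The group $q^{-1}(\bar H)$ permutes the components of $Z^*$, and it has finitely many orbits on the part of $Z$ of depth less than $D$. Hence the part $Y_0$ of $Y$ of depth less than $D$ is $H$--finite, and so is $E$. Let $v$ be a vertex of depth $0$ on a geodesic joining two points of $Y_0$. Then $v$ is within $\tau$ of a point of $Y$, and this point belongs to $Y_0$ because $\tau<D$. So these vertices $v$ form an $H$--finite set. By $(\dagger)$, applied with depth bound $1$, the subgroup $H$ is relatively quasiconvex.
\end{proof}

\section{The main theorem and its applications}

\subsection{Cubulations with prescribed frames}

We first record that the peripheral obstruction is the absence of a frame. For crystallographic groups this is part of Hagen's theorem \cite{Hag14}.

\begin{lem}\label{lem:frame}
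A cocompactly cubulated virtually $\Z^n$ group $P$ has a frame.
\end{lem}

\begin{proof}
Let $T\cong\Z^n$ be normal of finite index in $P$, and fix a $0$--cube $o$ of a cocompact cubulation of $P$. We regard $T$ as hyperbolic relative to itself. The hyperplanes give a proper wall system on $T$. Let $\ker\phi_1,\dots,\ker\phi_k$ be the distinct directions along which these walls cut $T$. They have trivial intersection by Lemma~\ref{lem:span}.

By Lemma~\ref{lem:cut}, a direction $\ker\phi$ is on this list exactly when there is a hyperplane such that the points $to$ go arbitrarily far into its two halfspaces as $\phi(t)\to+\infty$ and $\phi(t)\to-\infty$ respectively. This condition does not depend on $o$, so $P$ permutes the list.

Choose a hyperplane $\Lambda_i$ for each $\phi_i$. Hyperplanes with different directions cross. Thus for any $t_1,\dots,t_k\in T$, the hyperplanes $t_i\Lambda_i$ pairwise cross and so have a common point. This point is uniformly close to some $to$, and then each $|\phi_i(t)-\phi_i(t_i)|$ is uniformly bounded by Lemma~\ref{lem:cut}. Therefore $(\phi_1,\dots,\phi_k)\colon T\to\Z^k$ has finite index image, and $k=n$.
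\end{proof}

\begin{lem}\label{lem:virttoral}
If $G$ is residually finite, then $G$ has a toral normal subgroup $G_0$ of finite index.
\end{lem}

\begin{proof}
The group $G$ has finitely many conjugacy classes of elements of finite order \cite[Thm~4.2]{Osi06}. For each $P\in\PP$ choose a normal free abelian subgroup $T$ of finite index. For each nontrivial coset in $P$ of the centralizer of $T$, choose a representative $p$ and an element $t\in T$ with $ptp^{-1}t^{-1}\ne1$. This commutator does not depend on the representative $p$.

Let $G_0$ be a torsion-free normal subgroup of finite index that contains none of these finitely many commutators. Then $G_0\cap P$ centralizes $T$. It is torsion-free and its center has finite index, so it is abelian by Schur's theorem. The peripheral subgroups of $G_0$ are $G$--conjugates of the groups $G_0\cap P$.
\end{proof}

\begin{thm}[Cocompact cubulation with prescribed frames]\label{thm:main}
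Let $G$ be hyperbolic relative to a finite collection $\PP$ of finitely generated virtually abelian subgroups. Suppose that $G$ is residually finite and has a proper wall system, and suppose that a frame is given for each $P\in\PP$. Then $G$ acts properly and cocompactly on a $\CAT(0)$ cube complex whose hyperplane stabilizers are aligned with these frames.
\end{thm}

\begin{proof}
Let $G_0$ be as in Lemma~\ref{lem:virttoral}. It has a proper wall system by Lemma~\ref{lem:sources}(2), so it is cocompactly cubulated by Theorem~\ref{thm:toral}. Each maximal parabolic subgroup $G_0\cap P_C$ of $G_0$ inherits the frame of $P_C$.

By Theorem~\ref{thm:direction}, each peripheral subgroup of $G_0$ is cut along each direction of its frame by some wall of $G_0$. Proposition~\ref{prop:proper} then gives a proper aligned wall system on $G_0$. By Lemma~\ref{lem:sources}(3) we obtain a proper wall system on $G$. It is aligned because the frames are invariant under conjugation by all of $G$. The action on its dual cube complex is proper by Theorem~\ref{thm:dual} and cocompact by Proposition~\ref{prop:cocompact}.
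\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Assume (1). By Sageev--Wise \cite[Thm~1.1]{SW15}, each peripheral subgroup acts cocompactly on a convex subcomplex of a cocompact cubulation of $G$. This gives~(2).

Assume (2). Then $G$ is residually finite by Theorem~\ref{thm:special}(1), and it has a proper wall system by Lemma~\ref{lem:sources}(1) and~(3). This gives~(3).

Finally, (3) implies (1) by Lemma~\ref{lem:frame} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Lattices and limit groups}\label{sub:apps}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
The lattice $G$ is residually finite, and it is hyperbolic relative to its cusp subgroups, which are crystallographic. By Theorem~\ref{thm:intro} and Hagen's criterion, it suffices to find a proper wall system. By Lemma~\ref{lem:sources}(3) we may do this in a finite index subgroup. For $n=3$ we use the cocompact cubulation of \cite{Wis21} or \cite{CF19}.

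If $G$ is arithmetic, we may assume that it is a finite index subgroup of the integral orthogonal group of a rational quadratic form. We use the rational hyperplanes of $\Hyp^n$, as in \cite{BHW11}. These are dense among all hyperplanes, and their orbits are locally finite. The stabilizer of each one acts on it with finite covolume and is relatively quasiconvex.

Remove an invariant family of disjoint open horoballs to obtain a $G$--cocompact subspace $\Omega$. Choose finitely many orbits of rational hyperplanes so that every unit segment starting in $\Omega$ is crossed by one of them, and so that each cusp is met by hyperplanes in $n-1$ independent directions. They partition the orbit of a generic point $o\in\Omega$, and this gives a wall system. Suppose the geodesic from $o$ to $go$ crosses at most $k$ hyperplanes. Then it contains at most $k$ disjoint unit segments starting in $\Omega$, and its excursions into the horoballs have length bounded in terms of $k$. So its length is bounded, and the system is proper.

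For (1), a finite subgroup of $\mathrm{GL}_2(\Z)$ is conjugate in $\mathrm{GL}_2(\R)$ into the symmetry group of the square exactly when it has no element of order~$3$. A wallpaper group has an element of order $3$ exactly when its point group does. The point groups of the cusps of $\PSL_2(\mathcal O_d)$ consist of multiplications by squares of units of $\mathcal O_d$, so order $3$ occurs only for $d=3$, where it does occur.

For (2), the holonomy group of a closed flat $3$--manifold is an elementary abelian $2$--group or is generated by a rotation of order $3$, $4$, or $6$. Groups of the first kind are diagonalizable. The cube has rotations of order $3$ and $4$, but none of order $6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The first sentence follows from Lemma~\ref{lem:sources} and Theorem~\ref{thm:toral}.

By Kharlampovich--Myasnikov \cite{KM98}, a limit group embeds in a group $G_k$, where $G_0$ is free of finite rank and $G_{i+1}=G_i*_M(M\times\Z)$ for a maximal abelian subgroup $M\le G_i$. Each $G_i$ is a limit group. By Dahmani \cite{Dah03}, it is toral and its finitely generated subgroups are relatively quasiconvex. So it suffices to know that $G_k$ is cocompactly cubulated. We recall the argument; compare \cite[Ch.~18]{Wis21}.

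Suppose $G_i=\pi_1B$ for a compact nonpositively curved cube complex $B$. The subgroup $M$ is either maximal parabolic or cyclic and nonparabolic. By \cite[Thm~1.1]{SW15}, it is represented by a local isometry $Y\to B$ with $Y$ compact. Attach one end of $Y\times[0,1]$ to $B$ by this map, and attach the other end to $Y\times\{\mathrm{pt}\}\subset Y\times S^1$. The result is a compact nonpositively curved cube complex with fundamental group $G_{i+1}$.
\end{proof}

\begin{thebibliography}{BHW11}

\bibitem[AB06]{AB06}
E.~Alibegovi\'c and M.~Bestvina.
Limit groups are CAT(0).
\emph{J. London Math. Soc. (2)}, 74:259--272, 2006.

\bibitem[AGM09]{AGM09}
I.~Agol, D.~Groves, and J.F. Manning.
Residual finiteness, QCERF and fillings of hyperbolic groups.
\emph{Geom. Topol.}, 13:1043--1073, 2009.

\bibitem[BHW11]{BHW11}
N.~Bergeron, F.~Haglund, and D.T. Wise.
Hyperplane sections in arithmetic hyperbolic manifolds.
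\emph{J. Lond. Math. Soc. (2)}, 83:431--448, 2011.

\bibitem[CDP90]{CDP90}
M.~Coornaert, T.~Delzant, and A.~Papadopoulos.
\emph{G\'eom\'etrie et th\'eorie des groupes}, volume 1441 of \emph{Lecture Notes in Math.}
Springer, 1990.

\bibitem[CF19]{CF19}
D.~Cooper and D.~Futer.
Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic $3$--manifolds.
\emph{Geom. Topol.}, 23:241--298, 2019.

\bibitem[Dah03]{Dah03}
F.~Dahmani.
Combination of convergence groups.
\emph{Geom. Topol.}, 7:933--963, 2003.

\bibitem[FF98]{FF98}
B.~Freedman and M.H. Freedman.
Kneser--Haken finiteness for bounded $3$--manifolds locally free groups, and cyclic covers.
\emph{Topology}, 37:133--147, 1998.

\bibitem[GM08]{GM08}
D.~Groves and J.F. Manning.
Dehn filling in relatively hyperbolic groups.
\emph{Israel J. Math.}, 168:317--429, 2008.

\bibitem[GM22]{GM22}
D.~Groves and J.F. Manning.
Specializing cubulated relatively hyperbolic groups.
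\emph{J. Topol.}, 15:398--442, 2022.

\bibitem[Hag14]{Hag14}
M.F. Hagen.
Cocompactly cubulated crystallographic groups.
\emph{J. Lond. Math. Soc. (2)}, 90:140--166, 2014.

\bibitem[Hru10]{Hru10}
G.C. Hruska.
Relative hyperbolicity and relative quasiconvexity for countable groups.
\emph{Algebr. Geom. Topol.}, 10:1807--1856, 2010.

\bibitem[HW09]{HW09}
G.C. Hruska and D.T. Wise.
Packing subgroups in relatively hyperbolic groups.
\emph{Geom. Topol.}, 13:1945--1988, 2009.

\bibitem[HW14]{HW14}
G.C. Hruska and D.T. Wise.
Finiteness properties of cubulated groups.
\emph{Compos. Math.}, 150:453--506, 2014.

\bibitem[KM98]{KM98}
O.~Kharlampovich and A.~Myasnikov.
Irreducible affine varieties over a free group. II.
\emph{J. Algebra}, 200:517--570, 1998.

\bibitem[MP09]{MP09}
E.~Mart\'inez-Pedroza.
Combination of quasiconvex subgroups of relatively hyperbolic groups.
\emph{Groups Geom. Dyn.}, 3:317--342, 2009.

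\bibitem[Osi06]{Osi06}
D.V. Osin.
Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems.
\emph{Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem[Osi07]{Osi07}
D.V. Osin.
Peripheral fillings of relatively hyperbolic groups.
\emph{Invent. Math.}, 167:295--326, 2007.

\bibitem[PW18]{PW18}
P.~Przytycki and D.T. Wise.
Mixed $3$--manifolds are virtually special.
\emph{J. Amer. Math. Soc.}, 31:319--347, 2018.

\bibitem[Rey23]{Rey23}
E.~Reyes.
On cubulated relatively hyperbolic groups.
\emph{Geom. Topol.}, 27:575--640, 2023.

\bibitem[Sag95]{Sag95}
M.~Sageev.
Ends of group pairs and non-positively curved cube complexes.
\emph{Proc. London Math. Soc. (3)}, 71:585--617, 1995.

\bibitem[Sag97]{Sag97}
M.~Sageev.
Codimension--$1$ subgroups and splittings of groups.
\emph{J. Algebra}, 189:377--389, 1997.

\bibitem[Sis13]{Sis13}
A.~Sisto.
Projections and relative hyperbolicity.
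\emph{Enseign. Math. (2)}, 59:165--181, 2013.

\bibitem[SW15]{SW15}
M.~Sageev and D.T. Wise.
Cores for quasiconvex actions.
\emph{Proc. Amer. Math. Soc.}, 143:2731--2741, 2015.

\bibitem[Tid18]{Tid18}
J.~Tidmore.
Cocompact cubulations of mixed $3$--manifolds.
\emph{Groups Geom. Dyn.}, 12:1429--1460, 2018.

\bibitem[Wis21]{Wis21}
D.T. Wise.
\emph{The structure of groups with a quasiconvex hierarchy}, volume 209 of \emph{Ann. of Math. Stud.}
Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
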